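\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\g}{\gamma}
\newcommand{\ip}{\mathfrak p}
\newcommand{\Ip}{\mathfrak P}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\title[Tameness in dimension two]
{An elementary proof of the tameness of local cohomology over rings of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $S$ be a Noetherian standard graded algebra over a ring $R=S_0$ and $M$ be a
finitely generated graded $S$-module. The components $H^i_{S_+}(M)_\g$ vanish for
large $\g$, but they can behave erratically as $\g$ tends to $-\infty$. Brodmann
and Hellus \cite{BrHe} asked whether $H^i_{S_+}(M)$ is at least \emph{tame}: are its
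components either zero for all $\g\ll0$, or nonzero for all $\g\ll0$? Cutkosky and
Herzog \cite{CH} found a counterexample with $\dim R=3$. For $\dim R\leq2$ the answer
is positive if $R$ is semilocal, by Brodmann, Fumasoli and Lim \cite{BFL} (see also
Rotthaus and \c Sega \cite{RS}), or essentially of finite type over a field, by
Brodmann \cite{Br}. Chardin, Jouanolou and Rahimi \cite[Theorem 7.4]{CJR} proved it
for rings of dimension at most two that are local or quotients of a Gorenstein ring.

We give a short proof of this last theorem from textbook properties of local
cohomology. The proof uses neither the local nor the Gorenstein hypothesis, so our
result (Theorem \ref{main}) holds over \emph{every} Noetherian ring of dimension at
most two. To our knowledge this generality is new.

The argument in \cite{CJR} first passes to a Gorenstein base, using Cohen's structure
theorem in the local case. It then applies the Herzog--Rahimi duality spectral
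sequence, and controls the terms of the resulting filtration by stability theorems
for depth and associated primes and by the Dedekind--Mertens Lemma. None of this is
needed here. We show that $H^i_{S_+}(M)$ vanishes in a given degree exactly when three
graded Artinian modules do, and such modules are easily seen to be tame.

Our method is closest to that of \cite{BFL}. Generic torsion-freeness of local
cohomology over a domain is \cite[Theorem 2.5]{BFL}. The idea of reaching Artinian
modules by cutting down the base comes from the work on local and semilocal rings in
\cite{BFT,BFL,RS}; for the use of Nakayama's lemma after cutting by a non zero
divisor, see also the proof of \cite[Theorem 3.4]{BJ}. What we add is that a standard
induction on hypersurface sections gives generic torsion-freeness over any Noetherian
base, reduced or not (Proposition \ref{generic}). It can therefore be applied a second
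time after the base has been cut down, and this handles all closed points at once.

Section 1 recalls what we need about Artinian modules, and Section 2 proves generic
torsion-freeness. Section 3 contains the theorem, followed by a consequence for
supports over a base of any dimension.

\section{Local cohomology and graded Artinian modules}

Throughout, $R$ is a commutative Noetherian ring, $S$ is a graded ring generated over
$S_0=R$ by finitely many elements of degree one, and $M$ is a finitely generated
graded $S$-module. We write $H^i(M):=H^i_{S_+}(M)$, and ``in low degrees'' means in all
degrees $\g\ll0$.

Local cohomology commutes with localization, and may be computed over any quotient of
$S$ over which the module is defined. We also use the following standard facts
\cite[3.3.1, 15.1.5, 7.1.3, 7.1.4, 8.1.2]{BS}.

\smallskip
(a) $H^i(M)=0$ for $i\gg0$. Each $H^i(M)_\g$ is a finitely generated $R$-module, and
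is zero for $\g\gg0$.

(b) If $J$ is an ideal with $S/J$ Artinian, then $H^i_J(M)$ is an Artinian $S$-module.

(c) For $x\in R$, the natural sequence
$H^i_{S_++xS}(M)\to H^i(M)\to H^i(M)_x$ is exact.
\smallskip

The next lemma is classical. Part (ii) goes back to Kirby \cite{Ki}, and (iii) comes
from Macdonald's secondary representation \cite{Ma}. We include the proof.

\begin{lemma}\label{artin}
Let $A$ be a graded Artinian $S$-module.

{\rm (i)} If a power of $S_+$ kills $A$, then $A$ vanishes in low degrees.

{\rm (ii)} $A$ is tame.

{\rm (iii)} There are finitely many primes of $S$, none containing $S_+$, such that
$A/fA$ vanishes in low degrees for every homogeneous $f\in S$ outside these primes.
\end{lemma}

\begin{proof}
(i) If $S_+^kA=0$, the submodule generated by $A_{\leq t}$ vanishes in degrees
$\geq t+k$. As $t$ decreases, these submodules form a descending chain with zero
intersection, so one of them is zero.

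(ii) By (i) applied to $A/S_+A$, we have $A_\g=S_1A_{\g-1}$ in low degrees. In this
range $A_\g\neq0$ implies $A_{\g-1}\neq0$.

(iii) By the descending chain condition, $A$ is a finite sum of nonzero submodules
$B_j$, not necessarily graded, none of which is the sum of two proper submodules.
Given $s\in S$, choose $k\geq1$ with $s^kB_j=s^{2k}B_j$. Then
$B_j=s^kB_j+(0:_{B_j}s^k)$, so $s$ is either surjective or nilpotent on $B_j$. Hence
$\Ip_j:=\sqrt{\ann_S B_j}$ is prime. Take those $\Ip_j$ that do not contain $S_+$. If
$f$ avoids them, the corresponding $B_j$ lie in $fA$. The other $B_j$ are killed by a
power of $S_+$, so (i) applies to $A/fA$.
\end{proof}

\section{Torsion in the graded components of local cohomology}

Let $U$ be the set of elements of $R$ that lie in no minimal prime. We call an
$R$-module $N$ \emph{torsion} if $U^{-1}N=0$, and \emph{torsion-free} if
$N\to U^{-1}N$ is injective. Torsion-freeness passes to submodules, extensions and
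localizations. If $N$ is finitely generated, a single $x\in U$ kills the kernel of
$N\to U^{-1}N$, and then $N_x$ is torsion-free. We will show that local cohomology
also becomes torsion-free after inverting one element.

The ring $U^{-1}R$ is Artinian, so (b) shows that
\begin{equation}\label{genart}
U^{-1}H^i(M)\ \text{is an Artinian $U^{-1}S$-module.}
\end{equation}

\begin{pro}\label{generic}
There exists $x\in U$ such that $H^i(M)_x$ is torsion-free for all $i$.
\end{pro}

\begin{proof}
By Noetherian induction, we may assume the result for all proper graded quotients of
$M$. By (a) and (\ref{genart}), Lemma \ref{artin}(iii) applies to the $U^{-1}S$-module
$\bigoplus_iU^{-1}H^i(M)$. Contract to $S$ the primes it provides, and add the
associated primes of $M$ that do not contain $S_+$. Homogeneous prime avoidance gives a
form $f\in S$ of degree $e>0$ outside all these primes. Then $0:_Mf$ is killed by a
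power of $S_+$, and every $H^i(M)/fH^i(M)$ is torsion in low degrees.

If $fM=0$, then $\bigoplus_iH^i(M)=M$ is finitely generated over $R$ and we are done.
Otherwise the result holds for $M/fM$, with some $x\in U$.

The local cohomology of $0:_Mf$ vanishes in low degrees. Hence there is $\g_1$ such
that, for all $i$ and all $\g\leq\g_1$, we have an exact sequence
$$
H^{i-1}(M)_\g\xrightarrow{\ \pi\ }H^{i-1}(M/fM)_\g\longrightarrow
H^i(M)_{\g-e}\xrightarrow{\ f\ }H^i(M)_\g
$$
in which the image of $\pi$, a quotient of $(H^{i-1}(M)/fH^{i-1}(M))_\g$, is torsion.
After inverting $x$ the target of $\pi$ is torsion-free, so $\pi$ becomes zero and
\begin{equation}\label{step}
0\longrightarrow\bigl(H^{i-1}(M/fM)_\g\bigr)_x\longrightarrow
\bigl(H^i(M)_{\g-e}\bigr)_x\longrightarrow\bigl(H^i(M)_\g\bigr)_x
\end{equation}
is exact. By (a), the $R$-module $\bigoplus_iH^i(M)_{>\g_1-e}$ is finitely generated.
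Replacing $x$ by a multiple in $U$, we may thus assume that every $H^i(M)_x$ is
torsion-free in degrees $>\g_1-e$. Descending induction on the degree, using
(\ref{step}), extends this to all degrees.
\end{proof}

\section{Tameness in dimension at most two}

Notice that a graded module is tame if it vanishes exactly in those degrees where two
tame modules both vanish. We use this twice, first in dimension one.

\begin{pro}\label{dimone}
If $\dim R\leq1$, every graded submodule $W$ of $H^i(M)$ is tame.
\end{pro}

\begin{proof}
Take $x$ as in Proposition \ref{generic}. The kernel $K$ of $W\to U^{-1}W$ maps to zero
in $H^i(M)_x$, so by (c) it is a subquotient of $H^i_{S_++xS}(M)$. As $R/xR$ is Artinian,
(b) shows that $K$ is Artinian over $S$. By (\ref{genart}), $U^{-1}W$ is Artinian over
$U^{-1}S$. Both are tame by Lemma \ref{artin}(ii), and $W_\g=0$ if and only if $K_\g=0$
and $(U^{-1}W)_\g=0$.
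\end{proof}

This proposition can also be derived from the cofiniteness theorem of Bahmanpour and
Naghipour \cite{BN} for ideals of dimension one.

\begin{thm}\label{main}
Let $S$ be a Noetherian standard graded algebra over a ring $R$ with $\dim R\leq2$, and
let $M$ be a finitely generated graded $S$-module. There is an integer $\g_0$ such that,
for each $i$, either $H^i_{S_+}(M)_\g=0$ for all $\g<\g_0$, or $H^i_{S_+}(M)_\g\neq0$ for
all $\g<\g_0$.
\end{thm}

\begin{proof}
By (a) only finitely many $i$ matter, so we fix $i$ and show that $H:=H^i(M)$ is tame.
Take $x$ as in Proposition \ref{generic}, and replace it by a power so that
$0:_Mx=0:_Mx^2$. Then $\varphi(x^2m):=xm$ is a well defined map $x^2M\to M$, and the
inclusion $x^2M\subset M$ equals $x\varphi$. Hence the image of $H^i(x^2M)\to H$ lies in
$xH$. If $W$ denotes the image of $H\to H^i(M/x^2M)$, we obtain graded surjections
\begin{equation}\label{sandwich}
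H\longrightarrow W\longrightarrow H/xH.
\end{equation}

As $x$ avoids the minimal primes, $\dim R/x^2R\leq1$. So $W$ is tame, by Proposition
\ref{dimone} applied to the $S/x^2S$-module $M/x^2M$. The module $U^{-1}H$ is tame by
(\ref{genart}) and Lemma \ref{artin}(ii). It remains to check that
$$
H_\g=0\quad\Longleftrightarrow\quad (U^{-1}H)_\g=0\ \text{ and }\ W_\g=0.
$$
The direct implication is clear. If $(U^{-1}H)_\g=0$, then $(H_\g)_x$ is both torsion
and torsion-free, so a power of $x$ kills the finitely generated module $H_\g$. If also
$W_\g=0$, then $H_\g=xH_\g$ by (\ref{sandwich}), and therefore $H_\g=0$.
\end{proof}

The theorem has the following consequence in higher dimension. For $R$ essentially of
finite type over a field, its first assertion follows from \cite{Br}. Its second
assertion is proved for equidimensional Gorenstein rings in \cite[Theorem 7.3]{CJR},
together with explicit degree thresholds that we do not recover.

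\begin{cor}
Let $R$ be any Noetherian ring and fix $i$. The set of primes of height at most two in
$\supp_RH^i(M)_\g$ is independent of $\g$ for $\g\ll0$. In particular, if
$d:=\dim R<\infty$, then $\dim_RH^i(M)_\g$ is either constant and at least $d-2$ for
$\g\ll0$, or less than $d-2$ for all $\g\ll0$.
\end{cor}

\begin{proof}
Define $H$, $x$ and $W$ as in the preceding proof; (\ref{sandwich}) did not use the
dimension of $R$. Let $y\in R$ lift the element that Proposition \ref{generic} provides
for $M/x^2M$ over $R/x^2R$. Let $\Sigma$ be the finite set of primes of height at most
two that are minimal over one of the ideals $(0)$, $(x)$, $(x,y)$.

We claim that every minimal prime $\ip$ of $\supp H_\g$ of height at most two is in
$\Sigma$. If $x\notin\ip$, then $\ip$ is associated to the torsion-free module $H_x$, so
it misses $U$ and is a minimal prime of $R$. Suppose $x\in\ip$. By (\ref{sandwich}) and
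Nakayama's lemma, $\ip$ is minimal in $\supp W_\g$, hence associated to $H^i(M/x^2M)$.
If $y\notin\ip$, the same argument over $R/x^2R$ shows that $\ip$ is minimal over $(x)$.
If $y\in\ip$, then $\ip$ is minimal over $(x,y)$, since every prime containing this
ideal has height at least two.

Thus a prime of height at most two lies in $\supp H_\g$ if and only if it contains an
element of $\Sigma\cap\supp H_\g$. The latter set is constant for $\g\ll0$, by Theorem
\ref{main} applied over $R_\ip$ for each $\ip\in\Sigma$. The last assertion follows, as
every prime $\ip$ with $\dim R/\ip\geq d-2$ has height at most two.
\end{proof}

\end{document}
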